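# Rado's covering problem for balls and the kissing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite family of Euclidean balls in $\mathbb R^d$, with arbitrary radii, has a disjoint subfamily occupying at least a fraction $\frac12(3\sqrt3/2)^{-d}$ of its union. The base $3\sqrt3/2=2.598\ldots$ replaces Vitali's $3$ and the previous record $2.910$. We prove that this base is optimal if and only if the classical lower bound $(2/\sqrt3)^d$ for the kissing number has the correct exponential rate. We also gain a further factor of order $d^{3/2}\log d$. Any additional unbounded gain would improve the Campos–Jenssen–Michelen–Sahasrabudhe bound for kissing numbers.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a symmetric convex body. Let $F(K)$ be the largest number such that every finite family of homothets of $K$, with union $U$, has a pairwise disjoint subfamily of total volume at least $F(K)|U|$. Define $f(K)\ge F(K)$ in the same way, using translates only. Vitali's covering lemma gives $F(K)\ge3^{-d}$. The problem of finding the true constants goes back to T. Radó [13] and R. Rado [12].

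### Previous results

For cubes, $f=2^{-d}$ (see [12, 6]). Dall'Ara [5] (see also [6]) proved that for every $K$,

$$F(K)\ge(e^{-1}+o(1))\frac{f(K)}{d\log d}.\tag{1}$$

This determines the exponential rate of $F$ for cubes.

For the Euclidean ball $B^d$ the rate is open. Xie and Ge [15] proved $f(B^d)\ge c\,d\,3^{-d}$, and also $f(K)\ge2/(3^d+2^d)$ for all $K$. The best previous lower bound for balls is due to Dall'Ara and Dumitrescu [6], who show that in high dimensions

$$2.910^{-d}\le F(B^d)\le2.447^{-d}.$$

Their upper bound uses the Kabatiansky–Levenshtein bound for spherical codes [8].

Let $\tau_d$ be the kissing number, that is, the largest number of unit vectors in $\mathbb R^d$ at mutual distance at least $1$. The classical bound of Chabauty, Shannon and Wyner is $\tau_d\ge c\sqrt d\,(2/\sqrt3)^d$. To our knowledge its exponential rate has never been improved, and the best lower bound is

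$$\tau_d\ge c\,d^{3/2}\log d\,(2/\sqrt3)^d,\tag{2}$$

due to Campos, Jenssen, Michelen and Sahasrabudhe [3]. In the other direction, $\tau_d\le1.317^d$ for large $d$ [11, 14].

### New results

Throughout,
$$\rho=\frac{3\sqrt3}{2}=2.598\ldots,\qquad\text{so that}\qquad\frac3\rho=\frac2{\sqrt3}.$$

**Theorem 1.** For every $d\ge1$, we have $F(B^d)\ge\frac12\rho^{-d}$.

**Theorem 2.** There is an absolute constant $c>0$ such that for every $d\ge2$,
$$c\,d^{3/2}\log d\,\Big(\frac2{\sqrt3}\Big)^d\le3^dF(B^d)\le3^df(B^d)\le\tau_d.$$

The last inequality is an elementary instance of the connection with spherical codes used in [6]. The first inequality is new. It matches (2) up to a constant, even for balls of unequal radii.

So better covering lemmas give better kissing configurations. We also prove a converse: an exponentially better kissing configuration improves the covering lemma for every family of balls.

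**Theorem 3.** Let $d\ge2$ and $0<\varepsilon\le1$. If $\tau_d\ge e^{\varepsilon d}(2/\sqrt3)^d$, then
$$f(B^d)\ge\frac1{60d}\exp(10^{-7}\varepsilon^4d)\,\rho^{-d}.$$

**Corollary 4.** Along any sequence of dimensions tending to infinity, the following are equivalent:
$$F(B^d)^{-1/d}\to\frac{3\sqrt3}2,\qquad f(B^d)^{-1/d}\to\frac{3\sqrt3}2,\qquad\tau_d^{1/d}\to\frac2{\sqrt3}.$$

*Proof.* By Theorem 2, the third statement implies the other two. If the third fails, then by (2) the hypothesis of Theorem 3 holds with a fixed $\varepsilon$ along a subsequence. Theorem 3 and (1) then show that the other two fail. ∎

We do not determine the rate unconditionally, and we do not improve the upper bound of [6]. Corollary 4 shows that deciding whether our base is optimal is the same problem as deciding whether the Chabauty–Shannon–Wyner rate is optimal.

Section 6 contains shorter results for other norms.

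**Notation.** Balls are closed. We write $|E|$ for volume, $\#E$ for cardinality, $\|\cdot\|$ for the Euclidean norm, and $\omega_d=|B^d|$. The constants $c,c'>0$ and those implicit in $O(\cdot)$ are absolute.

## 2. An identity, and the proof of Theorem 1

Fix a finite family of balls with union $U$. For $x\in U$, let $B_x=B(v_x,r_x)$ be the ball $B(v,r)$ of the family that minimizes the *power* $\|x-v\|^2-r^2$. Break ties by a fixed order. Then $x\in B_x$. Put
$$a_x=x-v_x,\qquad c_x=v_x-\tfrac12a_x,\qquad z_x=v_x-2a_x.$$
Thus

$$x=z_x+3a_x,\qquad c_x=\tfrac12(x+z_x),\qquad v_x=\tfrac13(2x+z_x).\tag{3}$$

Write $x\sim y$ if $B_x\cap B_y\ne\emptyset$.

These definitions come from the family of all unit balls centred in $B(0,2)$. Almost all of its union lies near the sphere of radius $3$. For $x$ on that sphere, $z_x=0$. The points $y\sim x$ on that sphere form a cap whose rim has centre $c_x$ and radius $3\sin60^\circ=\rho$.

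For $x\sim y$, define the *slack*
$$\sigma(x,y)=\tfrac14\|z_x-z_y\|^2+\tfrac94\Big[(r_x-r_y)^2+\big((r_x+r_y)^2-\|v_x-v_y\|^2\big)+\big(r_x^2-\|a_x\|^2\big)+\big(r_y^2-\|a_y\|^2\big)\Big].$$
It is symmetric in $x$ and $y$, and each of its five terms is nonnegative.

**Lemma 5.** If $x\sim y$, then
$$\|y-c_x\|^2+\|x-c_y\|^2=\rho^2(r_x^2+r_y^2)-\sigma(x,y).$$

*Proof.* Let $u=v_y-v_x$, $a=a_x$ and $b=a_y$. All cross terms cancel in the identity
$$\|u+b+\tfrac12a\|^2+\|-u+a+\tfrac12b\|^2+\|\tfrac12u+a-b\|^2=\tfrac94\big(\|u\|^2+\|a\|^2+\|b\|^2\big).$$
The three vectors on the left are $y-c_x$, $x-c_y$ and $\frac12(z_y-z_x)$. The square bracket in the definition of $\sigma$ equals $3r_x^2+3r_y^2-\|u\|^2-\|a\|^2-\|b\|^2$. Since $\rho^2=27/4$, the lemma follows. ∎

Write $x\to y$ if $x\sim y$ and
$$\|y-c_x\|^2\le\rho^2r_x^2-\tfrac12\sigma(x,y).$$
By Lemma 5, whenever $x\sim y$ we have $x\to y$ or $y\to x$. Using $1-s\le e^{-s}$, we also get, for every $t\ge0$,

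$$\big|\{y:x\to y,\ \sigma(x,y)\ge t\}\big|\le\rho^d\exp\Big(-\frac{td}{27r_x^2}\Big)|B_x|.\tag{4}$$

Assigning points to balls, and counting intersecting pairs from one side only, are also features of [15], which builds on [7]. The new ingredient here is the moving centre $c_x$.

**Lemma 6.** Suppose each point $x$ of a bounded measurable set $E$ is measurably assigned a member $B_x$ of a finite family of convex bodies. Let $\to$ be a measurable relation on $E$ such that:

- if $B_x$ meets $B_y$, then $x\to y$ or $y\to x$;
- $|\{y\in E:x\to y\}|\le H|B_x|$ for all $x\in E$.

Then some disjoint subfamily has volume at least $|E|/(2H)$.

*Proof.* For every $E'\subseteq E$ of positive measure, Fubini's theorem gives
$$\int_{E'}|\{y\in E':B_y\cap B_x\neq\emptyset\}|\,dx\le2H\int_{E'}|B_x|\,dx.$$
So for some $x\in E'$, the set in the first integrand has volume at most $2H|B_x|$. Select $B_x$ and delete that set from $E'$.

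Start with $E'=E$ and repeat until $E'$ is null. The selected bodies are disjoint, so the process terminates. The total deleted volume is $|E|$, and it is at most $2H$ times the selected volume. ∎

*Proof of Theorem 1.* By (4) with $t=0$, Lemma 6 applies with $E=U$ and $H=\rho^d$. ∎

## 3. The equivalence with kissing numbers

We use the following fact twice. If $p,q\in B^d\setminus\{0\}$ and $\|p-q\|>1$, then

$$\Big\|\frac p{\|p\|}-\frac q{\|q\|}\Big\|\ge\|p-q\|.\tag{5}$$

Indeed, the convex function $(\alpha,\beta)\mapsto\big\|\alpha p/\|p\|-\beta q/\|q\|\big\|$ attains its maximum on $[0,1]^2$ at a corner. At the corners other than $(1,1)$ it is at most $1$.

*Proof that $3^df(B^d)\le\tau_d$.* Take unit balls centred at a finite $\epsilon$-net of $B(0,2)$ that lies in $B(0,2)\setminus\{0\}$. Their union contains $B(0,3-\epsilon)$. By (5), the directions of the centres of a disjoint subfamily are at mutual distance greater than $1$. Hence $(3-\epsilon)^df(B^d)\le\tau_d$. Let $\epsilon\to0$. ∎

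*Proof of Theorem 3.* The plan is to group points $x$ according to the position of $z_x$. A kissing configuration prevents conflicts within a group, and (4) makes conflicts between groups rare.

Let all radii be $1$, and put
$$\delta=\varepsilon/10,\qquad H=\rho^de^{-\delta^4d/108},\qquad U_1=\{x\in U:\|a_x\|\ge1-\delta\}.$$
It suffices to find a disjoint subfamily of volume at least $|U|/(60dH)$. By (4),

$$|\{y:x\to y,\ \sigma(x,y)\ge\delta^4/4\}|\le H\omega_d.\tag{6}$$

If $x\in U\setminus U_1$, then $\sigma(x,y)\ge\frac94(1-(1-\delta)^2)\ge\delta^4/4$ for all $y\sim x$. So if $|U_1|\le|U|/2$, Lemma 6 applied to $U\setminus U_1$ gives volume at least $|U|/(4H)$. Assume from now on that $|U_1|\ge|U|/2$.

**Step 1: a code with larger separation.** We use the standard restriction to a cap (cf. [8, 4]). Let $s=1+2\delta$. Consider a cap of the unit sphere, smaller than a hemisphere, whose rim has radius $1/s$. It lies in the ball of radius $1/s$ about the centre of its rim. Since $\omega_d\le2\omega_{d-1}$, its normalized area is at least
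$$\frac{\omega_{d-1}s^{-(d-1)}}{d\,\omega_d}\ge\frac{s^{-d}}{2d}.$$
Some rotation of an optimal kissing configuration therefore has at least $\tau_ds^{-d}/(2d)$ points in the cap. Move the centre of the rim to $0$, dilate by $s$, and apply (5). We obtain a set $\Theta$ of unit vectors at mutual distance at least $s$, with
$$\#\Theta\ge\tau_ds^{-d}/(2d).$$

**Step 2: a random selection.** Let $\Pi$ be a Poisson process in $\mathbb R^d$ of intensity $1/(\omega_d(\delta+\delta^2)^d)$. Fix $q\in[0,1]$. Independently for each $\zeta\in\Pi$, choose a uniformly random rotation $O_\zeta$. For each $\theta\in\Theta$, with probability $q$ create a *candidate*
$$x=\zeta+R\,O_\zeta\theta$$
with *parent* $\zeta$. Here $R$ is independent, with density proportional to $R^{d-1}$ on $[0,3+\delta]$. Each candidate is thus uniform in $B(\zeta,3+\delta)$.

Call a candidate $x$ with parent $\zeta$ *admissible* if $x\in U_1$ and $\|z_x-\zeta\|\le\delta$. Call it *accepted* if, in addition, no other point of $\Pi$ lies in $B(z_x,\delta+\delta^2)$.

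Since $\|x-z_x\|\le3$, every $\zeta\in B(z_x,\delta)$ satisfies $\|x-\zeta\|\le3+\delta$. Hence admissible candidates have constant intensity $\lambda/\omega_d$ on $U_1$, where
$$\lambda=\frac{q\,\#\Theta}{(1+\delta)^d(3+\delta)^d}.$$
The Mecke formulas [9, Chapter 4] give two further facts:

- accepted candidates have intensity $\lambda/(e\omega_d)$ on $U_1$;
- ordered pairs of admissible candidates with different parents have intensity $(\lambda/\omega_d)^2$ on $U_1\times U_1$.

For $q=1$, Step 1 and the hypothesis give
$$\lambda\ge\frac1{2d}\rho^{-d}e^{(\varepsilon-10\delta/3)d}\ge\frac1{2dH}.$$
We may therefore choose $q$ so that $\lambda=1/(2edH)$.

**Step 3: conflicts.** Let $x,y$ be distinct accepted candidates.

Suppose first that they have the same parent $\zeta$. By (3), both are at distance at least $3-4\delta$ from $\zeta$. For unit vectors $\theta,\theta'$ we have $\|R\theta-R'\theta'\|^2\ge RR'\|\theta-\theta'\|^2$. Since $\delta\le1/10$, it follows that
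$$\|x-y\|\ge(3-4\delta)(1+2\delta)>3+\delta.$$
By (3) again, $3\|v_x-v_y\|\ge2\|x-y\|-2\delta>6$. So $B_x$ and $B_y$ are disjoint.

Suppose next that the parents differ. The parent of $y$ is within $\delta$ of $z_y$, and farther than $\delta+\delta^2$ from $z_x$. So $\|z_x-z_y\|>\delta^2$, and $x\sim y$ forces $\sigma(x,y)\ge\delta^4/4$. By (6), the ordered pairs in $U_1\times U_1$ with $x\sim y$ and this much slack have measure at most $2H\omega_d|U_1|$. The expected number of unordered accepted pairs with intersecting balls is therefore at most $\lambda^2H|U_1|/\omega_d$.

Delete one member of each such pair. The remaining balls are disjoint, and their expected total volume is at least
$$\Big(\frac\lambda e-\lambda^2H\Big)|U_1|\ge\frac{\lambda|U_1|}{2e}\ge\frac{|U|}{8e^2dH}\ge\frac{|U|}{60dH}.\qquad∎$$

## 4. Two tools for Theorem 2

### 4.1. A factor $\sqrt d$

In this subsection all radii lie in $[1,2]$.

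**Lemma 7.** Suppose $x\sim y$ and $\sigma(x,y)\le t\le1$. Put $r=r_x$. Then each of the following is $O(\sqrt t)$:
$$\|z_x-z_y\|,\qquad r_y-r,\qquad\|a_x\|^2-r^2,\qquad\|a_y\|^2-r^2,$$
$$\langle a_x,a_y\rangle-\tfrac12r^2,\qquad\langle y-c_x,a_x\rangle,\qquad\|y-c_x\|^2-\rho^2r^2.$$

*Proof.* The first four estimates are immediate from the definition of $\sigma$, as is $\|v_y-v_x\|^2=4r^2+O(\sqrt t)$. Since $v_y-v_x=2(a_y-a_x)+(z_y-z_x)$, we get $\|a_y-a_x\|^2=r^2+O(\sqrt t)$. This gives the fifth estimate. The last two follow from
$$y-c_x=3a_y-\tfrac32a_x+(z_y-z_x).\qquad∎$$

**Lemma 8.** There is an absolute constant $C_0\ge1$ such that for all large $d$ and all $x\in U$,
$$|\{y:x\to y\}|\le C_0\,d^{-1/2}\rho^d|B_x|.$$

*Proof.* Let $t_0$ be a small absolute constant. By (4), the points with $\sigma(x,y)\ge t_0/2$ have volume at most $e^{-cd}\rho^d|B_x|$. For large $d$, the remaining points lie in the sets
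$$Y_k=\{y:x\to y,\ k/d\le\sigma(x,y)<(k+1)/d\},$$
where $k\ge0$ is an integer and $t:=(k+1)/d\le t_0$.

Suppose $Y_k$ is nonempty. Then $a_x\ne0$; put $\xi=a_x/\|a_x\|$. We claim that $Y_k$ meets each line parallel to $\xi$ in a set of diameter at most $t$.

Let $y$ and $y'=y-\ell\xi$ belong to $Y_k$, with $\ell>0$. Lemma 7 gives $\ell=O(\sqrt t)$ and $\langle a_y,\xi\rangle=r_x/2+O(\sqrt t)$. If $t_0$ is small enough, then $2\langle a_y,\xi\rangle-\ell\ge\frac12$. Since $B_{y'}$ minimizes the power of $y'$,
$$-\tfrac49t\le\|a_{y'}\|^2-r_{y'}^2\le\|y'-v_y\|^2-r_y^2\le-2\ell\langle a_y,\xi\rangle+\ell^2\le-\tfrac12\ell.$$
This proves the claim.

By the definition of $\to$, the set $Y_k$ lies in a ball of radius $\rho r_xe^{-k/(108d)}$. Integrating along lines parallel to $\xi$ gives
$$|Y_k|\le\frac{k+1}d\,\omega_{d-1}(\rho r_x)^{d-1}e^{-k/216}.$$
Sum over $k$ and use $\omega_{d-1}=O(\sqrt d\,\omega_d)$. ∎

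### 4.2. A weighted selection lemma

The next lemma is a weighted, ordered variant of the small-codegree theorem of [3, Theorem 1.3]. Controlling the variance by codegrees is an idea from that paper. The martingale reweighting is modelled on the process used by Martinsson [10]. For a weight function $p$, write $p(S)=\sum_{v\in S}p(v)$.

**Lemma 9.** Let $G$ be a graph on $n$ vertices, partitioned into classes $V_1,\dots,V_m$. For $v\in V_k$, let $A_v$ consist of $v$ and its neighbours in $V_1\cup\dots\cup V_k$. Let $p\ge0$ be a weight function, let $0<\eta\le1/m$, and let $T>0$. Suppose that:

(a) $p(A_v)\le1$ for every $v$;

(b) every vertex $u$ has a set $E_u$ with $p(E_u)\le\eta^2e^{-4T}$, such that $p(A_u\cap A_v)\le\eta$ for all $v\notin E_u$;

(c) $n(n+m)\exp\big(4T-\frac1{32m\eta T}\big)\le\frac12$.

Then there is a random independent set $I$ with $\mathbb P(v\in I)\ge Tp(v)/2$ for every $v$.

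*Proof.* We evolve weights $W=W_t$ in continuous time, starting from $W_0=p$. Stage $k$ is the interval $[(k-1)T,kT)$. During stage $k$:

- each $z\in V_k$ is selected into $I$ at rate $W(z)$;
- when $z$ is selected, $W(v)$ is set to $0$ for every $v$ with $z\in A_v$;
- between selections, $\frac{d}{dt}W(v)=W(v)\,W(A_v\cap V_k)$.

A selected vertex permanently zeroes its own weight and the weights of its neighbours in the same or later classes. So no vertex is selected twice, and $I$ is independent.

We monitor at most $n(n+m)$ *test pairs* $(S,\beta)$:
$$\big(A_v\cap V_k,\ p(A_v\cap V_k)+\eta\big)\ \text{ for all }v,k,\qquad(A_u\cap A_v,\ \eta)\ \text{ for all }u\text{ and }v\notin E_u.$$
Each has $p(S)\le\beta$ and $\eta\le\beta$. Let $t^*$ be the first time that $W(S)=2\beta$ for some test pair, or $mT$ if this does not happen earlier. Stop the process at $t^*$.

Weights have no upward jumps, so $W(S)\le2\beta$ for all test pairs up to time $t^*$. Hence, up to that time,

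$$W(v)\le p(v)\exp\Big(2T\sum_{k=1}^m\big(p(A_v\cap V_k)+\eta\big)\Big)\le e^{4T}p(v).\tag{7}$$

In particular, the stopped process is well defined and has bounded rates.

Fix a test pair $(S,\beta)$, and let $J_z=W(\{v\in S:z\in A_v\})$. In stage $k$, the quantity $W(S)$ drops by $J_z$ at rate $W(z)$, for each $z\in V_k$. Between jumps it grows at speed $\sum_{z\in V_k}W(z)J_z$. Moreover,
$$\sum_{z\in V_k}W(z)J_z^2=\sum_{u,v\in S}W(u)W(v)\,W(A_u\cap A_v\cap V_k).$$
The last factor is at most $2\eta$ if $v\notin E_u$, and it is always at most $2(1+\eta)\le4$. Also $W(E_u)\le\eta^2$ by (7). So the sum is at most
$$2\eta(2\beta)^2+4\eta^2(2\beta)\le16\eta\beta^2.$$

For $\theta>0$, the drift of $e^{\theta W(S)}$ is therefore
$$e^{\theta W(S)}\sum_{z\in V_k}W(z)\big(e^{-\theta J_z}-1+\theta J_z\big)\le8\eta\beta^2\theta^2e^{\theta W(S)}.$$
Thus $\exp(\theta W_t(S)-8\eta\beta^2\theta^2t)$, stopped at $t^*$, is a supermartingale. Take $\theta=1/(16m\eta\beta T)$. Then $W(S)$ reaches $2\beta$ with probability at most $\exp(-1/(32m\eta T))$. By (c) and a union bound,
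$$\mathbb P(t^*<mT)\le\tfrac12e^{-4T}.$$

Finally, each $W_{t\wedge t^*}(v)$ is a bounded martingale, because its growth exactly compensates its jump to $0$. For $v\in V_k$, (7) now gives
$$\mathbb P(v\in I)=\int_{(k-1)T}^{kT}\mathbb E\big[W_{t\wedge t^*}(v)\mathbf 1_{t<t^*}\big]\,dt\ge Tp(v)\big(1-e^{4T}\,\mathbb P(t^*<mT)\big)\ge\tfrac12Tp(v).\qquad∎$$

## 5. Proof of Theorem 2

It remains to prove $F(B^d)\ge c\,d^{3/2}\log d\,\rho^{-d}$. By Theorem 1 we may assume that $d$ is large. Put
$$D=2C_0d^{-1/2}\rho^d,\qquad T=\tfrac1{100}d\log d.$$

### Step 1: radii in $[1,2]$, with $U$ inside a cube of side $8d$

Let $h=d^{-2}$. Choose one uniform point independently in each cell of a cubic grid of mesh $h$, and let $X_0$ be the set of chosen points that lie in $U$. Then $\#X_0\le e^{O(d\log d)}$. The cells have diameter $d^{-3/2}$, so for every ball $B(w,R)$,

$$h^d\,\#(X_0\cap B(w,R))\le\omega_d(R+d^{-3/2})^d.\tag{8}$$

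For $x\in X_0$, put
$$g(x)=\sum_{y\in X_0\setminus\{x\},\ y\sim x}\frac{h^d}{\max(|B_x|,|B_y|)}.$$
Let $g^*(x)$ be the same sum restricted to $\sigma(x,y)>d^{-2/3}$.

We have $\mathbb E\,h^d\#X_0=|U|$. Independence between cells and Lemma 8 give
$$\mathbb E\,h^d\sum_{x\in X_0}g(x)\le2\iint_{x\to y}\frac{dy\,dx}{|B_x|}\le D|U|.$$
In the same way, (4) gives
$$\mathbb E\,h^d\sum_{x\in X_0}g^*(x)\le2\rho^de^{-d^{1/3}/108}|U|\le d^{-11}D|U|.$$
By Markov's inequality, the set
$$X=\{x\in X_0:g(x)\le4D,\ g^*(x)\le4d^{-11}D\}$$
satisfies $\mathbb E\,h^d\#X\ge|U|/2$. Fix an outcome with $h^d\#X\ge|U|/2$.

We apply Lemma 9 to the graph on $X$ that joins distinct points with $x\sim y$. Take $m=d$, $\eta=d^{-10}$, and
$$V_k=\{x\in X:2e^{-k/d}<r_x\le2e^{-(k-1)/d}\},\qquad p(x)=\frac{h^d}{12D|B_x|},\qquad E_x=X\cap B(x,d^{-1/10}).$$
By (8),
$$p(x)\le p(E_x)\le(2d^{-1/10})^d\le d^{-d/20}\le\eta^2e^{-4T}.$$

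*Condition (a).* If $y\in A_x$, then $|B_x|\le e|B_y|$, so

$$p(y)\le\frac e{12D}\cdot\frac{h^d}{\max(|B_x|,|B_y|)}.\tag{9}$$

Hence $p(A_x)\le e/3+p(x)\le1$.

*Condition (b).* Let $x'\in X\setminus E_x$. Consider first the points $y\in A_x\cap A_{x'}$ that equal $x$ or $x'$, or whose slack with one of them exceeds $d^{-2/3}$. By (9) and the bound on $g^*$, their total weight is $O(d^{-11})$.

For any other $y\in A_x\cap A_{x'}$, Lemma 7 applies to both $(x,y)$ and $(x',y)$. It gives
$$r_y=r_x+O(d^{-1/3}),\qquad r_{x'}=r_x+O(d^{-1/3}),\qquad\|z_x-z_{x'}\|=O(d^{-1/3}).$$
Since $\|x-x'\|>d^{-1/10}$, (3) gives $\|c_x-c_{x'}\|\ge\frac13d^{-1/10}$. By the parallelogram law and Lemma 7,
$$\Big\|y-\frac{c_x+c_{x'}}2\Big\|^2=\rho^2r_x^2+O(d^{-1/3})-\tfrac14\|c_x-c_{x'}\|^2\le\rho^2r_x^2-\tfrac1{40}d^{-1/5}.$$
By (8), these points have total weight at most
$$\frac{\rho^d}{12D}\,(1-cd^{-1/5})^d\,(1+O(d^{-1/3}))^d\le e^{-c'd^{4/5}}.$$
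Therefore $p(A_x\cap A_{x'})\le\eta$.

*Condition (c).* This holds because $1/(32m\eta T)\ge d^7$, whereas $T$ and $\log\#X$ are $O(d\log d)$.

Lemma 9 now gives a random disjoint subfamily $\{B_x:x\in I\}$ of expected volume at least
$$\frac T2\sum_{x\in X}p(x)|B_x|=\frac{Th^d\#X}{24D}\ge\frac{T|U|}{48D}.$$

### Step 2: radii in $[1,2]$, with $U$ arbitrary

Take a uniformly translated cubic grid of mesh $8d$. Each ball lies in the interior of a cell with probability at least $(1-\frac1{2d})^d\ge\frac12$. So for some translate, the balls interior to cells cover at least half of $U$.

Apply Step 1 in each cell. This gives a disjoint subfamily occupying at least the fraction
$$\gamma=\frac T{96D}$$
of $U$. By scaling, the same holds whenever the radii lie in an interval $[R,2R]$.

### Step 3: arbitrary radii

We separate scales, as in [5]. Let $\mathcal C_j$ consist of the balls with radius in $[2^j,2^{j+1})$. The classes of one parity cover at least half of $U$. Process these classes in decreasing order of $j$. In each, discard the balls that meet a previously selected ball, and apply Step 2 to the rest.

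A discarded ball has at most half the radius of a selected ball that it meets. It therefore lies in the concentric double of that ball. If $L$ is the total selected volume, it follows that
$$\tfrac12|U|\le(\gamma^{-1}+2^d)L.$$
Since $\rho>2$, we have $2^d\le\gamma^{-1}$ for large $d$. Hence
$$F(B^d)\ge\gamma/4\ge c\,d^{3/2}\log d\,\rho^{-d}.\qquad∎$$

## 6. Other norms

Let $\|\cdot\|_K$ be the norm with unit ball $K$. Let $M_d$ be the largest number of points of $[0,1]^d$ at mutual $\ell_1$-distance greater than $d/6$.

**Theorem 10.**

(i) Every symmetric convex body $K\subset\mathbb R^d$ satisfies $f(K)\ge c\,d\,3^{-d}$.

(ii) Let $0<\delta\le\frac14$. Suppose that $\|p+q\|_K\le2-2\delta$ whenever $p,q\in K$ and $\|p-q\|_K\ge\frac12$. Then $f(K)\ge\frac12(3-\frac23\delta)^{-d}$.

(iii) We have $M_d\ge(3e^{-2/3})^d$, and the cross-polytope $B_1^d$ satisfies
$$f(B_1^d)\le3^{-d}e^{o(d)}\,\frac{M_d}{(3e^{-2/3})^d}.$$

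Part (i) replaces the constant-factor gain of [15] by a factor of order $d$. Part (ii) gives an exponential improvement over Vitali's bound for $\ell_p$-balls, for each fixed $1<p<\infty$. By (1), that improvement extends to $F$.

The bound on $M_d$ in (iii) is a Gilbert–Varshamov bound. So an exponential improvement of Vitali's lemma for *all* norms would produce $\ell_1$-codes that beat this bound exponentially.

*Proof.* For (i) and (ii), assign to each $x\in U$ the first translate $v_x+K$ that contains it, and put $a_x=x-v_x$.

(i) By Vitali's lemma we may assume that $d$ is large. We use two known results.

- By [2], two independent uniform points of $K$ are at $K$-distance at most $4/3$ with probability at most $e^{-c'd}$. Here $c'$ is absolute, and $4/3$ could be any fixed number below $\sqrt2$.
- By [1], if a graph has degrees at most $\Delta$ and every neighbourhood spans at most $\Delta^2/g$ edges, where $2\le g\le\Delta^2$, then its chromatic number is $O(\Delta/\log g)$.

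Join two points of $U\cap h\mathbb Z^d$ when their translates meet. The neighbours of $x$ lie in $v_x+3K$, and adjacent points are at $K$-distance at most $4$. So for small enough $h$, the second result applies with $\Delta=2\cdot3^d|K|h^{-d}$ and $g=e^{c'd}$. The graph has at least $\frac12|U|h^{-d}$ vertices. Its largest colour class gives $c\,d\,3^{-d}|U|/|K|$ disjoint translates.

(ii) Put $t=4\delta/3$ and $c_x=v_x-ta_x$. Suppose the translates of $x$ and $y$ meet, and let $w=(v_y-v_x)/2\in K$. If $\|a_x+w\|_K<\frac12$, then
$$\|y-c_x\|_K=\|(2-t)w+a_y+t(a_x+w)\|_K\le3-\tfrac t2=3-\tfrac23\delta.$$
Otherwise $\|a_x-w\|_K\le2-2\delta$, and
$$\|x-c_y\|_K=\|-w+(a_x-w)+ta_y\|_K\le3-2\delta+t=3-\tfrac23\delta.$$
Apply Lemma 6 with $H=(3-\frac23\delta)^d$.

(iii) Let $\mu$ be the probability measure on $[0,1]$ with density $\frac23$ and an atom of mass $\frac16$ at each endpoint. Direct integration gives
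$$\int e^{-4|s-t|}\,d\mu(t)=\tfrac13\qquad\text{for all }s\in[0,1].$$
By Markov's inequality, every $\ell_1$-ball of radius $d/6$ centred in the cube has $\mu^{\otimes d}$-measure at most $e^{2d/3}3^{-d}$. The balls of this radius around a maximal code cover the cube, so $M_d\ge(3e^{-2/3})^d$.

Now let $K=dB_1^d$, and take centres in increasingly fine finite nets of $V=[0,12]^d$. A disjoint subfamily has at most $M_d$ members, so $f(B_1^d)\le M_d|K|/|V+K|$. Stirling's formula gives $|K|=(2e)^de^{o(d)}$. Splitting according to which coordinates lie outside $[0,12]$, and keeping only the term $k=\lfloor d/3\rfloor$, we get
$$|V+K|=\sum_{k=0}^d\binom dk12^{d-k}\frac{(2d)^k}{k!}\ge(18e^{1/3})^de^{-o(d)}.$$
Since $18e^{1/3}/(2e)=3\cdot3e^{-2/3}$, the bound follows. ∎

## References

1. N. Alon, M. Krivelevich, B. Sudakov, *Coloring graphs with sparse neighborhoods*, J. Combin. Theory Ser. B 77 (1999), 73–82.
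2. J. Arias-de-Reyna, K. Ball, R. Villa, *Concentration of the distances in finite dimensional normed spaces*, Mathematika 45 (1998), 245–252.
3. M. Campos, M. Jenssen, M. Michelen, J. Sahasrabudhe, *A new lower bound for sphere packing*, arXiv:2312.10026.
4. H. Cohn, Y. Zhao, *Sphere packing bounds via spherical codes*, Duke Math. J. 163 (2014), 1965–2002.
5. G. M. Dall'Ara, *On the best constant in the finitary Vitali covering lemma for high dimensional cubes*, arXiv:2510.06817.
6. G. M. Dall'Ara, A. Dumitrescu, *Rado's covering problem for cubes and balls: a survey*, arXiv:2604.17509.
7. M. Jenssen, F. Joos, W. Perkins, *On the hard sphere model and sphere packings in high dimensions*, Forum Math. Sigma 7 (2019), e1.
8. G. A. Kabatiansky, V. I. Levenshtein, *Bounds for packings on a sphere and in space*, Problems Inform. Transmission 14 (1978), 1–17.
9. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
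10. A. Martinsson, *Triangle-free $d$-degenerate graphs have small fractional chromatic number*, arXiv:2501.18238.
11. OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 2, 2026.
12. R. Rado, *Some covering theorems (I)*, Proc. London Math. Soc. (2) 51 (1949), 232–264.
13. T. Radó, *Sur un problème relatif à un théorème de Vitali*, Fund. Math. 11 (1928), 228–229.
14. A. Salmon, *The rate of the Delsarte bound for binary codes and spheres*, arXiv:2610.21263.
15. C. Xie, G. Ge, *On the weighted hard-core model and Rado's covering problem for congruent Euclidean balls*, arXiv:2608.09744.
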